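\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}^2}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\step}[2]{\textsc{\textbf{Step #1}: #2.}}

\title{An elementary proof of strong vorticity convergence\\
and energy conservation in the $\alpha$-Euler limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Abbate, Crippa and Spirito. For initial
vorticity in $L^p(\T)$, $1<p<\infty$, the vorticities of the $\alpha$-Euler
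equations converge strongly, along a subsequence and uniformly in time, to a
Lagrangian solution of the Euler equations with constant energy. The proof, which
includes the error estimate, rests on a pointwise bound for the Biot--Savart
kernel and the pigeonhole principle. It needs no renormalized solutions, no
maximal functions and no uniform Sobolev estimates.
\end{abstract}

\section{Introduction}
For $\alpha>0$, the $\alpha$-Euler equations on $(0,T)\times\T$ are
\begin{equation}\label{eq:alpha}
\begin{cases}
\partial_t v^\alpha+u^\alpha\cdot\nabla v^\alpha
   +\sum_j v_j^\alpha\nabla u_j^\alpha=-\nabla P^\alpha,\\
v^\alpha=u^\alpha-\alpha\Delta u^\alpha,\qquad \diver u^\alpha=0.
\end{cases}
\end{equation}
We are concerned with their convergence, as $\alpha\to0$, to the Euler equations
\begin{equation}\label{eq:euler}
\partial_t u+u\cdot\nabla u=-\nabla P,\qquad \diver u=0.
\end{equation}
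Both systems transport a vorticity. In \eqref{eq:euler}, $\omega=\curl u$ is
carried by $u$. In \eqref{eq:alpha}, $q^\alpha=\curl v^\alpha$ is carried by the
filtered velocity:
\begin{equation}\label{eq:vort}
\partial_t q^\alpha+u^\alpha\cdot\nabla q^\alpha=0,\qquad q^\alpha(0)=q_0^\alpha.
\end{equation}

For vorticities in $L^p$, Busuioc and Iftimie \cite{BI} proved convergence of the
velocities on bounded domains, and Gotoda \cite{Go} studied the energy in the
limit of general filtered models. For the vanishing viscosity limit, energy
conservation is proved in \cite{CLNS} and strong convergence of the vorticity in
\cite{CCS}. The corresponding result for \eqref{eq:alpha} is the following
theorem of Abbate, Crippa and Spirito \cite[Theorem 1.1]{ACS}. Here $k$ is the
Biot--Savart kernel, and the remaining terminology is fixed in
\textsc{Section \ref{sec:prelim}}.

\begin{thm}\label{thm:main}
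Let $0<T<\infty$ and $1<p<\infty$. Suppose that $q_0^\alpha$ and $\omega_0$ have
zero mean and that $q_0^\alpha\to\omega_0$ in $L^p(\T)$ as $\alpha\to0$. Denote
by $(u^\alpha,q^\alpha)$ the solution of the $\alpha$-Euler equations starting
from $q_0^\alpha$. Then there is a Lagrangian solution $(u,\omega)$ of the Euler
equations with datum $\omega_0$ such that, along a subsequence,
\[
u^\alpha\to u\quad\text{in }\mathcal C([0,T];L^2(\T)),\qquad
q^\alpha\to\omega\quad\text{in }\mathcal C([0,T];L^p(\T)).
\]
For every $\delta>0$ there is a constant $K(\delta,\omega_0)$ such that, for all
small $\alpha$ in the subsequence,
\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}\|q^\alpha(t)-\omega(t)\|_{L^p}\le\delta
+\frac{K(\delta,\omega_0)}{\bigl|\log\|u^\alpha-u\|_{L^1_tL^1_x}\bigr|}
+\|q_0^\alpha-\omega_0\|_{L^p}.
\end{equation}
Furthermore, with $u_0=k*\omega_0$,
\begin{equation}\label{eq:energy}
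\|u(t)\|_{L^2}=\|u_0\|_{L^2}\qquad\text{for all }t\in[0,T].
\end{equation}
\end{thm}

As in \cite{ACS}, the dependence of $K$ on the fixed numbers $p$ and $T$ is not
displayed. The smallness condition on $\alpha$ will not depend on $\delta$. The
separate results of \cite{ACS} on rates for bounded vorticity are not discussed
here.

The proof in \cite{ACS} has three stages. The velocities are treated by elliptic
and Gagliardo--Nirenberg estimates, bounds on the pressure and the Aubin--Lions
lemma. The limit is shown to be Lagrangian by the uniqueness, stability and
duality theorems of DiPerna and Lions \cite{DL}. The flows are then compared by
the maximal function estimate of Crippa and De Lellis \cite{CDL}. One can shorten
this by quoting a stability theorem from \cite{DL} or \cite{CDL}, but the work is
then done by the Calder\'on--Zygmund inequality together with the renormalization
theory or the maximal theorem.

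Our argument avoids these tools by never differentiating the velocity. At
distances larger than $r^2$, the size of the kernel alone controls the difference
quotients of the velocity, with a loss of a factor $|\log r|$. This loss is
affordable, because the logarithm of the distance between two trajectories must
increase by exactly $|\log r|$ while they separate from $r^2$ to $r$. Among many
disjoint intervals $(r^2,r)$, there is one in which the trajectories spend little
time on average, and H\"older's inequality shows that few of them cross it. The
resulting estimate constructs the limit flow and gives \eqref{eq:main}.
Compactness of the velocities comes from the Arzel\`a--Ascoli theorem, and
\eqref{eq:energy} from writing the conserved energy of \eqref{eq:alpha} as
$\int u^\alpha\cdot v^\alpha$. The Calder\'on--Zygmund inequality is quoted only
after all convergences are proved, because the definition of Lagrangian solution
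in \cite{ACS} lists the property $u\in L^\infty_tW^{1,p}_x$.

Several of these ideas have earlier sources. Comparing flows through a logarithm
of their distance, and constructing a rough flow from such an estimate, is the
method of \cite{CDL}. Li and Luo \cite{LL} extended it to Osgood moduli, and our
passage to the limit in the flows follows theirs; see \cite{DF} for a recent
Eulerian counterpart. The closest antecedent of our estimate is the work of
Champagnat and Jabin \cite{CJ} on stochastic equations. It uses the kernel
$|z|^{-1}(|z|+r)^{-1}$, applied to the gradient of the drift, in place of the
maximal function, and it also splits scales into intervals $(r^2,r)$. Here that
kernel acts directly on the vorticity. Crippa and Stefani \cite{CS} used pointwise
kernel bounds instead of singular integral theory in the setting of Yudovich's
theorem. Finally, \textsc{Lemma \ref{lem:comp}} is a standard approximation
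argument, which is also the last step in \cite{ACS}.

\subsubsection*{Organization of the paper}
\textsc{Section \ref{sec:prelim}} collects definitions and classical facts.
\textsc{Section \ref{sec:proof}} contains the whole proof: the estimate for flows
is \textsc{Lemma \ref{lem:flow}}, the velocities and the energy are treated in
\textsc{Proposition \ref{prop:vel}}, and the vorticities in
\textsc{Proposition \ref{prop:vort}}.

\section{Notations and preliminary facts}\label{sec:prelim}

\subsection{Notations}
The torus $\T=\mathbb R^2/\mathbb Z^2$ has measure one. For $x\in\T$ we write
$|x|$ for the distance from $x$ to $0$, so that $|x-y|\le1$ is the distance on
the torus. We abbreviate $L^a(0,T;L^b(\T))$ to $L^a_tL^b_x$, and similarly for
other spaces. Functions are identified with Borel representatives. The letter $C$
denotes absolute constants, and $1/|\log0|=0$.

Let $G$ be the zero-mean solution of $\Delta G=\delta_0-1$, and let
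$k=\nabla^\perp G$, where $\nabla^\perp=(-\partial_2,\partial_1)$. The function
$G$ is even and smooth away from $0$, and $G-\frac1{2\pi}\log|x|$ is smooth near
$0$. Hence
\begin{equation}\label{eq:k}
|k(x)|\le C|x|^{-1},\qquad |\nabla k(x)|\le C|x|^{-2}.
\end{equation}
Define $m$ by $\frac1m=\frac32-\frac1{\min\{p,2\}}$. Since $p>1$, we have
$1\le m<2$ and so $k\in L^m$. Young's inequality gives
\begin{equation}\label{eq:young}
\|\kappa*f\|_{L^2}\le\|\kappa\|_{L^m}\|f\|_{L^p}.
\end{equation}

\subsection{The $\alpha$-Euler equations}
The filter
$J_\alpha=(I-\alpha\Delta)^{-1}=\int_0^\infty e^{-s}e^{\alpha s\Delta}\,ds$ is
the convolution with a probability density. For $1\le\ell<\infty$ it is therefore
a contraction on $L^\ell$, and $J_\alpha f\to f$ in $L^\ell$ as $\alpha\to0$, by
density of trigonometric polynomials.

The solution referred to in \textsc{Theorem \ref{thm:main}} is the unique one
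with $u^\alpha\in L^\infty_tW^{3,p}_x$ and $v^\alpha=k*q^\alpha$; see \cite{BI}
and \cite[Section 2.2]{ACS}. For fixed $\alpha$, the field $u^\alpha$ is thus
bounded, Lipschitz in space and divergence-free, and it has a classical
measure-preserving flow. We write $X^\alpha_{t,s}(x)$ for the position at time
$s$ of the particle which is at $x$ at time $t$. Solving \eqref{eq:vort} by
characteristics, we have
\begin{equation}\label{eq:rep}
q^\alpha(t)=q_0^\alpha\circ X^\alpha_{t,0},\qquad v^\alpha=k*q^\alpha,\qquad
u^\alpha=(J_\alpha k)*q^\alpha=k*(J_\alpha q^\alpha).
\end{equation}
The proof uses the equations only in this form. We always take $\alpha$ so small
that $\|q^\alpha_0-\omega_0\|_{L^p}\le1$. Then
\begin{equation}\label{eq:M}
\|J_\alpha q^\alpha(t)\|_{L^p}\le\|q^\alpha(t)\|_{L^p}=\|q_0^\alpha\|_{L^p}
\le M:=\|\omega_0\|_{L^p}+1.
\end{equation}

\subsection{Lagrangian solutions of the Euler equations}
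\begin{definition}\label{def:flow}
A Borel map $X:[0,T]^2\times\T\to\T$ is a \emph{regular Lagrangian flow} of
$b\in L^1_tL^1_x$ if each $X_{t,s}$ preserves the Lebesgue measure and if, for
every $t$ and almost every $x$,
\begin{equation}\label{eq:ode}
X_{t,s}(x)=x+\int_t^s b(\tau,X_{t,\tau}(x))\,d\tau \pmod{\mathbb Z^2}
\qquad\text{for all }s\in[0,T].
\end{equation}
\end{definition}

\begin{definition}\label{def:sol}
A pair $(u,\omega)\in L^\infty_tW^{1,p}_x\times L^\infty_tL^p_x$ is a
\emph{Lagrangian solution} of the Euler equations with datum $\omega_0$ if
$u=k*\omega$ and $\omega(t)=\omega_0\circ X_{t,0}$ for a regular Lagrangian flow
$X$ of $u$.
\end{definition}

We measure the distance between two flows by
\[
\rho(X,Y):=\sup_{t\in[0,T]}\int_{\T}\sup_{s\in[0,T]}|X_{t,s}(x)-Y_{t,s}(x)|\,dx.
\]

\section{Proof of the strong convergence}\label{sec:proof}

\subsection{Preliminary estimates}
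We begin with the bound on the kernel.

\begin{lemma}\label{lem:kernel}
For every $r\in(0,1/e]$ there is a function $h_r\ge0$ with $\|h_r\|_{L^1}\le C$
such that
\[
|k(x)-k(y)|\le|\log r|\,|x-y|\,\bigl(h_r(x)+h_r(y)\bigr)
\qquad\text{whenever } x,y\ne0,\ |x-y|\ge r^2.
\]
\end{lemma}

\begin{proof}
Put $d=|x-y|$ and assume by symmetry that $|x|\le|y|$. If $d\le|x|/2$, a shortest
segment from $x$ to $y$ stays at distance at least $|x|/2$ from the origin, so
\eqref{eq:k} gives $|k(x)-k(y)|\le Cd/|x|^2$. If $d>|x|/2$, we use instead
$|k(x)-k(y)|\le C/|x|$. In both cases
\[
|k(x)-k(y)|\le\frac{Cd}{|x|(|x|+d)}\le\frac{Cd}{|x|(|x|+r^2)}
=:|\log r|\,d\,h_r(x).
\]
In polar coordinates, $\|h_r\|_{L^1}\le C\log(1+r^{-2})/|\log r|\le C$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:flow}
For every $\varepsilon\in(0,1/e]$ there is $\Lambda=\Lambda(\varepsilon,p,M,T)$
with the following property. Let $b=k*w$ with $\|w\|_{L^\infty_tL^p_x}\le M$, let
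$\tilde b\in L^1_tL^1_x$, and let $X$ and $Y$ be regular Lagrangian flows of $b$
and $\tilde b$. Then
\[
\rho(X,Y)\le2\varepsilon+\Lambda\|b-\tilde b\|_{L^1_tL^1_x}.
\]
\end{lemma}

\begin{proof}
Fix $t$ and an integer $N\ge1$, and set $D(s,x)=|X_{t,s}(x)-Y_{t,s}(x)|$. The $N$
intervals $(r^2,r)$ with $r=\varepsilon^{2^n}$, $0\le n<N$, are disjoint. For one
of these values of $r$, therefore, the set
\[
E=\{(s,x)\in[0,T]\times\T:\ r^2<D(s,x)<r\}
\]
has measure at most $T/N$. Let $\Phi$ be the Lipschitz function equal to $0$ on
$[0,r^2]$, to $1$ on $[r,\infty)$, and given by $\Phi(d)=\log(d/r^2)/|\log r|$ in
between. Let $g(s)=h_r*|w(s)|$, so that $\|g(s)\|_{L^p}\le CM$ by Young's
inequality.

For almost every $x$, the function $D(\cdot,x)$ is absolutely continuous and
vanishes at $s=t$. For almost every $(s,x)$ we have
\begin{align*}
|\partial_s\Phi(D)|
&\le\mathbf 1_E\,\frac{|b(s,X_{t,s})-b(s,Y_{t,s})|+|b-\tilde b|(s,Y_{t,s})}
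{|\log r|\,D}\\
&\le\mathbf 1_E\,\bigl(g(s,X_{t,s})+g(s,Y_{t,s})\bigr)
+r^{-2}|b-\tilde b|(s,Y_{t,s}).
\end{align*}
The second line is \textsc{Lemma \ref{lem:kernel}} at the points $X_{t,s}-z$ and
$Y_{t,s}-z$, integrated against $|w(s,z)|\,dz$. The null set where the integral
$k*w$ fails to represent $b$ plays no role, since the flows preserve measure.

Since $r\le\varepsilon$ and $D\le1$, we have $D\le\varepsilon+\Phi(D)$. H\"older's
inequality on $E$ and the preservation of measure now give
\[
\int_{\T}\sup_sD\,dx
\le\varepsilon+\int_{\T}\int_0^T|\partial_s\Phi(D)|\,ds\,dx
\le\varepsilon+\frac{CMT}{N^{1-1/p}}
+\varepsilon^{-2^N}\|b-\tilde b\|_{L^1_tL^1_x}.
\]
Choose $N$ so that the middle term is at most $\varepsilon$, and put
$\Lambda=\varepsilon^{-2^N}$.
\end{proof}

The last lemma passes from maps to the functions they transport.

\begin{lemma}\label{lem:comp}
Let $X,Y:\T\to\T$ preserve measure, let $f,g\in L^\ell$ with $1\le\ell<\infty$,
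and let $\varphi$ be Lipschitz. Then
\[
\|g\circ Y-f\circ X\|_{L^\ell}\le\|g-f\|_{L^\ell}+2\|f-\varphi\|_{L^\ell}
+\Lip(\varphi)\Bigl(\int_{\T}|X-Y|\,dx\Bigr)^{1/\ell}.
\]
In particular, $g\circ Y\to f\circ X$ in $L^\ell$ when $g\to f$ in $L^\ell$ and
$\int|X-Y|\,dx\to0$.
\end{lemma}

\begin{proof}
Insert $f\circ Y$, $\varphi\circ Y$ and $\varphi\circ X$, and use
$|X-Y|^\ell\le|X-Y|$. The last assertion follows from the density of Lipschitz
functions.
\end{proof}

By this lemma and \eqref{eq:rep}, $q^\alpha\in\mathcal C_tL^p_x$. By
\eqref{eq:young}, it follows that $u^\alpha,v^\alpha\in\mathcal C_tL^2_x$.

\subsection{Convergence of the velocities and conservation of the energy}

\begin{prop}\label{prop:vel}
In the setting of \textsc{Theorem \ref{thm:main}}, along a subsequence $u^\alpha$
and $v^\alpha$ converge in $\mathcal C_tL^2_x$ to the same limit $u$, and $u$
satisfies \eqref{eq:energy}.
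\end{prop}

\begin{proof}
\step{1}{Compactness}
For a smooth kernel $\kappa$, consider the uniformly bounded functions
\[
F^\alpha(t,x):=(\kappa*q^\alpha(t))(x)
=\int_{\T}\kappa\bigl(x-X^\alpha_{0,t}(y)\bigr)\,q_0^\alpha(y)\,dy.
\]
Since $\|u^\alpha(t)\|_{L^1}\le\|k\|_{L^1}M$, equation \eqref{eq:ode} gives
$\int|X^\alpha_{0,t}-X^\alpha_{0,t'}|\,dy\le CM|t-t'|$. Distances on $\T$ are at
most one, so H\"older's inequality yields
\[
|F^\alpha(t,x)-F^\alpha(t',x')|
\le M\Lip(\kappa)\Bigl(|x-x'|+(CM|t-t'|)^{1-1/p}\Bigr).
\]
By the Arzel\`a--Ascoli theorem, $\{F^\alpha\}$ is totally bounded in
$\mathcal C([0,T]\times\T)$, hence in $\mathcal C_tL^2_x$. Moreover,
\eqref{eq:young} gives
\[
\|v^\alpha-F^\alpha\|_{\mathcal C_tL^2_x}\le M\|k-\kappa\|_{L^m},\qquad
\|v^\alpha-u^\alpha\|_{\mathcal C_tL^2_x}\le M\|k-J_\alpha k\|_{L^m}.
\]
The first bound can be made arbitrarily small by the choice of $\kappa$. Thus
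$\{v^\alpha\}$ is totally bounded too, and a subsequence converges to some $u$.
The second bound tends to zero, so $u^\alpha\to u$ as well. At time zero,
$u(0)=\lim k*q_0^\alpha=u_0$.

\smallskip\noindent
\step{2}{Energy}
We check the classical fact that $\int u^\alpha\cdot v^\alpha\,dx$ is constant in
time. The function $G_\alpha=J_\alpha G$ is even, and it is $\mathcal C^1$ because
its Fourier coefficients are $O(|n|^{-4})$. With $\psi^\alpha=G_\alpha*q^\alpha$
we have $u^\alpha=\nabla^\perp\psi^\alpha$, and so
\[
\int_{\T}u^\alpha\cdot v^\alpha\,dx=-\int_{\T}\psi^\alpha q^\alpha\,dx
=-\iint G_\alpha\bigl(X^\alpha_{0,t}(x)-X^\alpha_{0,t}(y)\bigr)\,
q_0^\alpha(x)\,q_0^\alpha(y)\,dx\,dy.
\]
The right-hand side is Lipschitz in $t$. As $\nabla G_\alpha$ is odd, its
derivative is $-2\int q^\alpha\,u^\alpha\cdot\nabla\psi^\alpha\,dx$, which
vanishes because $\nabla^\perp\psi^\alpha\cdot\nabla\psi^\alpha=0$. Hence
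\[
\int_{\T}u^\alpha(t)\cdot v^\alpha(t)\,dx=\int_{\T}u^\alpha(0)\cdot v^\alpha(0)\,dx,
\]
and Step 1 gives \eqref{eq:energy} in the limit.
\end{proof}

\subsection{Convergence of the vorticities}

\begin{prop}\label{prop:vort}
Let $u$ be given by \textsc{Proposition \ref{prop:vel}}. Along a further
subsequence, $q^\alpha$ converges in $\mathcal C_tL^p_x$ to a function $\omega$,
estimate \eqref{eq:main} holds, and $(u,\omega)$ is a Lagrangian solution with
datum $\omega_0$.
\end{prop}

\begin{proof}
\step{1}{The limit flow}
By \eqref{eq:rep} and \eqref{eq:M}, \textsc{Lemma \ref{lem:flow}} applies with
$b=u^\alpha$. Taking $\tilde b=u^\beta$, and recalling that $\varepsilon$ is
arbitrary, we find $\rho(X^\alpha,X^\beta)\to0$ as $\alpha,\beta\to0$ along the
subsequence. Pass to a further subsequence with
$\sum_j\rho(X^{\alpha_j},X^{\alpha_{j+1}})<\infty$. Then, for every $t$ and almost
every $x$, the curves $s\mapsto X^\alpha_{t,s}(x)$ converge uniformly. Define
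$X_{t,s}(x)$ as their limit on the Borel set of pairs $(t,x)$ where this happens,
and as $x$ elsewhere. Then $\rho(X^\alpha,X)\to0$.

Each $X_{t,s}$ preserves measure, since for continuous $\varphi$
\[
\int_{\T}\varphi(X_{t,s})\,dx=\lim_{\alpha\to0}\int_{\T}\varphi(X^\alpha_{t,s})\,dx
=\int_{\T}\varphi\,dx.
\]
Fix $t$. By \textsc{Lemma \ref{lem:comp}} with $\ell=1$, we have
$u^\alpha(\tau,X^\alpha_{t,\tau})\to u(\tau,X_{t,\tau})$ in $L^1(\T)$ for each
$\tau$, hence in $L^1((0,T)\times\T)$ by dominated convergence. So both sides of
\eqref{eq:ode}, written for $X^\alpha$ and $u^\alpha$, converge in
$L^1(\T;\mathcal C([0,T];\T))$ to the corresponding expressions for $X$ and $u$.
Therefore $X$ is a regular Lagrangian flow of $u$.

\smallskip\noindent
\step{2}{The error estimate}
Define $\omega(t):=\omega_0\circ X_{t,0}$ and
$\eta_\alpha:=\|u^\alpha-u\|_{L^1_tL^1_x}$. Given $\delta>0$, choose a Lipschitz
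function $\varphi$ with $\|\omega_0-\varphi\|_{L^p}\le\delta/4$, and then
$\varepsilon\in(0,1/e]$ with $\Lip(\varphi)(2\varepsilon)^{1/p}\le\delta/2$.
\textsc{Lemma \ref{lem:flow}} gives
$\rho(X^\alpha,X)\le2\varepsilon+\Lambda\eta_\alpha$, so
\textsc{Lemma \ref{lem:comp}} with $\ell=p$ yields
\begin{equation}\label{eq:power}
\sup_{t\in[0,T]}\|q^\alpha(t)-\omega(t)\|_{L^p}
\le\delta+\Lip(\varphi)\Lambda^{1/p}\,\eta_\alpha^{1/p}
+\|q_0^\alpha-\omega_0\|_{L^p}.
\end{equation}
As soon as $\eta_\alpha<1$, we have $\eta_\alpha^{1/p}\le p/|\log\eta_\alpha|$.
This proves \eqref{eq:main} with $K=p\Lip(\varphi)\Lambda^{1/p}$, which depends
only on $\delta$, $\omega_0$, $p$ and $T$.

Letting $\alpha\to0$ and then $\delta\to0$ in \eqref{eq:power}, we obtain
$q^\alpha\to\omega$ in $\mathcal C_tL^p_x$. By \eqref{eq:young},
$u=\lim k*q^\alpha=k*\omega$. The remaining requirement of
\textsc{Definition \ref{def:sol}}, namely $u\in L^\infty_tW^{1,p}_x$, holds
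because $f\mapsto k*f$ is bounded from $L^p$ to $W^{1,p}$ for $1<p<\infty$ (the
Calder\'on--Zygmund inequality).
\end{proof}

\textsc{Propositions \ref{prop:vel}} and \textsc{\ref{prop:vort}} together prove
\textsc{Theorem \ref{thm:main}}. We end with two remarks, neither of which is
needed for the theorem.

\begin{remark}
It is also shown in \cite{ACS} that $u$ solves \eqref{eq:euler} in the sense of
distributions. This follows from \textsc{Proposition \ref{prop:vel}} as well. Let
$\phi\in\mathcal C_c^\infty([0,T)\times\T)$, $\xi=\nabla^\perp\phi$ and
$\omega^\alpha=\curl u^\alpha$. We have
$q^\alpha=\omega^\alpha-\alpha\Delta\omega^\alpha$, and the field
$\omega^\alpha\Delta u^\alpha=\frac12\nabla^\perp(\omega^\alpha)^2$ is
divergence-free. Integrating by parts on $\T$,
\[
\int q^\alpha u^\alpha\cdot\nabla\phi
=-\int u^\alpha\otimes u^\alpha:\nabla\xi
-\alpha\int\omega^\alpha\bigl(2\nabla u^\alpha:\nabla^2\phi
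+u^\alpha\cdot\nabla\Delta\phi\bigr).
\]
By Poincar\'e's inequality, the last term is bounded by a constant depending on
$\phi$ times
$\alpha\|\nabla u^\alpha\|_{L^2}^2=\int u^\alpha\cdot(v^\alpha-u^\alpha)$, which
tends to zero uniformly in time. Testing \eqref{eq:vort} with $\phi$ and letting
$\alpha\to0$, we get
\[
\int_0^T\!\!\int_{\T}\bigl(u\cdot\partial_t\xi+u\otimes u:\nabla\xi\bigr)\,dx\,dt
+\int_{\T}u_0\cdot\xi(0)\,dx=0.
\]
The identity also holds for $\xi$ independent of $x$, since $u$ and $u_0$ have
zero mean. It therefore holds for every divergence-free test field.
\end{remark}

\begin{remark}
Our constant $\Lambda$ grows very fast as $\varepsilon\to0$, and the maximal
function argument of \cite{CDL,ACS} gives a better modulus of continuity for the
flows. This affects only the size of $K$, which \textsc{Theorem \ref{thm:main}}
leaves unspecified. On the other hand, \textsc{Lemma \ref{lem:flow}} remains true
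for $w\in L^1_tL^1_x$, with $\Lambda$ depending on $w$. Indeed, the splitting
$|w|\le\lambda+(|w|-\lambda)_+$ bounds the integral over $E$ by
$C\lambda T/N+C\|(|w|-\lambda)_+\|_{L^1_tL^1_x}$, and one chooses first $\lambda$
and then $N$. For measure-preserving flows of Biot--Savart fields on $\T$, this
recovers the uniqueness and stability proved by Bouchut and Crippa \cite{BC}.
\end{remark}

\end{document}
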